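\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\newtheorem{lemgl}{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ot}{\otimes}
\newcommand{\T}{{\sf T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Zassenhaus varieties of type A via cyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be $\gl_n$, or $\spl_n$ with $p\nmid n$, over an algebraically closed field
of characteristic $p>0$. Premet and Tange showed that the centre of $U(\g)$ is
factorial and has a rational field of fractions. We give a short elementary proof,
valid for the same $n$ and $p$. It is based on the companion form of a matrix with a
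cyclic vector and on the Capelli determinant. It needs neither Veldkamp's description
of the centre, nor the Harish-Chandra isomorphism, nor an equivariant identification
of $U(\g)$ with $S(\g)$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field $K$ is algebraically closed and has characteristic $p>0$.
For a finite dimensional Lie algebra $\g$ over $K$ we write $U=U(\g)$ for the
enveloping algebra and $Z$ for its centre. The {\it Zassenhaus variety} of $\g$ is the
affine variety with coordinate ring $Z$. For reductive $\g$, J.~Alev asked whether this
variety is rational, and A.~Braun and C.~Hajarnavis \cite{BH} conjectured that $Z$ is
factorial. In type A both problems were settled by Premet and Tange \cite{PT}. The
purpose of this note is to give a simpler proof of their result.

\smallskip\noindent
{\bf Theorem} (Premet--Tange). {\it Let $\g=\gl_n$ with $p$ arbitrary, or let
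$\g=\spl_n$ with $p\nmid n$. Then the field $\Frac Z$ is purely transcendental over
$K$, and $Z$ is a unique factorisation domain.}

\smallskip
The proof in \cite{PT} starts from a complete description of $Z$, Veldkamp's theorem.
To obtain it one needs the restriction theorems of Kac and Weisfeiler, an isomorphism
of filtered $\GL_n$-modules $U(\g)\cong S(\g)$, the differential criterion for
regularity, the codimension of the set of irregular elements, and a theorem of Skryabin
on Lie algebra invariants. Factoriality is then derived from that of $S(\g)^\g$ and a
highest weight argument. Tange \cite{T} later proved the theorem for all reductive Lie
algebras satisfying the standard hypotheses, using Veldkamp's theorem and a Galois
covering of the regular semisimple set. Braun \cite{B1} gave another proof of
factoriality in that generality, together with a general criterion for it, and studied
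the case $p\mid n$ in \cite{B2}.

From \cite{PT} we keep the plan of inverting one central element $\delta$ and applying
Nagata's lemma. Our observation is that this plan can be carried out without knowing
$Z$ or $\gr Z$. The obvious inclusion $\gr Z\subseteq S(\g)^\g$ is enough to compute
$Z[\delta^{-1}]$ (Proposition~\ref{p.loc}), and the Leibniz rule applied to leading
terms shows that $\delta$ is prime (Proposition~\ref{p.prime}). All the invariant
theory required is read off from a companion matrix. Apart from textbook algebra, we
quote only the PBW theorem, the basic properties of the map $y\mapsto y^p-y^{[p]}$, and
Nagata's lemma.

Several ingredients are old. The coordinates of 3.1 are classical linear algebra, and
the use of the stabiliser of a vector to study $U(\gl_n)$ goes back to Gelfand and
Kirillov \cite{GK}; see also Dixmier \cite{D}. Our polynomial $d$ is, up to sign, the
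Jacobian determinant used in \cite{PT}. Lemma~\ref{l.capelli} is Capelli's
construction, with a proof by exterior calculus in the manner of Umeda \cite{U}.
Step~3 of the proof of Proposition~\ref{p.loc} is a form of the principle that passing
to the associated graded module preserves rank. Tikaradze \cite{Ti1,Ti2} applied this
principle, and normality, to centres of enveloping algebras for large $p$. Finally, the
Leibniz computation in Proposition~\ref{p.prime} is a version modulo $d^p$ of the one
in \cite[Proposition~1]{PT}, a result communicated to those authors by Skryabin. We
have not compared Proposition~\ref{p.prime} in detail with the criterion of \cite{B1}.

\section{Preliminaries}

\noindent{\bf 2.1.}\quad
The case $n=1$ is trivial, and $\spl_n$ will be dealt with in 4.2 and 4.4 by reduction
to $\gl_n$. So from now on $n\ge2$, $\g=\gl_n$ and $G=\GL_n(K)$. We write $e_{ij}$ for
the matrix units and $v_1,\ldots,v_n$ for the standard basis of $V=K^n$.

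By the PBW theorem, the graded algebra associated with the standard filtration of $U$
is the polynomial ring $S=S(\g)$. A nonzero $a\in U$ has a degree $\deg a$ and a
{\it symbol} $\gr a$, which is a nonzero homogeneous element of $S$. We put
$\deg 0=-\infty$. The ring $U$ is a domain and $\gr(ab)=\gr a\,\gr b$. The group $G$
acts on $U$ and $S$ by automorphisms and $\g$ acts by derivations. For $y\in\g$,
\begin{equation}\label{e.symbol}
y\cdot\gr a\ \text{ is either zero or the symbol of }\ [y,a].
\end{equation}
Hence $\gr Z$, the span of the symbols of central elements, lies in $S^\g$. Likewise,
the symbols of elements of $U^G$ lie in $S^G$. Differentiating the action of $G$ gives
$S^G\subseteq S^\g$ and $U^G\subseteq Z$.

\smallskip\noindent{\bf 2.2.}\quad
Let $y^{[p]}$ be the $p$th power of the matrix $y\in\g$. The map
$y\mapsto y^p-y^{[p]}$ from $\g$ to $U$ is $p$-semilinear and $G$-equivariant, and its
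values are central; see \cite[Sect.~1, 2]{J}. It therefore extends to a
$G$-equivariant ring homomorphism
$$\eta\colon S\to Z,\qquad \eta(\lambda)=\lambda^p\quad(\lambda\in K).$$
Its image $Z_p$ is the {\it $p$-centre}, a finitely generated $K$-algebra. If $f\in S$
is nonzero and homogeneous, then $\gr\eta(f)=f^p$.

\smallskip\noindent{\bf 2.3.}\quad
We regard $S$ as the ring of polynomial functions on $\g$ by identifying $e\in\g$ with
the function $x\mapsto{\rm tr}(ex)$. This is compatible with the action of $G$. The
{\it generic matrix} $X$, whose value at $x\in\g$ is $x$, has $(i,j)$ entry
$e_{ji}\in S$. Since ${\rm tr}([y,e]x)={\rm tr}(e[x,y])$, applying $y\in\g$ to each
entry of $X$ gives
\begin{equation}\label{e.action}
y\cdot X=Xy-yX.
\end{equation}
We define $s_k\in S^G$, homogeneous of degree $k$, by
$\det(tI_n+X)=t^n+\sum_{k=1}^ns_kt^{n-k}$.

\section{Invariants for the group and the Lie algebra}

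\noindent{\bf 3.1.}\quad
Let $C=(c_{ij})$ be the matrix with columns $v_1,Xv_1,\ldots,X^{n-1}v_1$, and put
$$d=\det C=\det\,(c_{ij})_{2\le i,j\le n}.$$
The $c_{ij}$ and $d$ are homogeneous. At the matrix which sends
$v_1\mapsto v_2\mapsto\cdots\mapsto v_n\mapsto0$ the function $d$ takes the value $1$.
So $d$ is nonzero, of degree $n(n-1)/2>0$. We write $\mathbf c$ for the family of the
$n^2-n$ entries $c_{ij}$ with $j\ge2$, $\mathbf c^p$ for the family of their $p$th
powers, and $\mathbf s$ for $s_1,\ldots,s_n$.

\begin{lemgl}\label{l.chart}\
\begin{enumerate}[{\rm(i)}]
\item The $n^2$ elements $\mathbf c,\mathbf s$ are algebraically independent, and
$S[d^{-1}]=K[\mathbf c,\mathbf s][d^{-1}]$.
\item $S^G=K[\mathbf s]$.
\item The polynomial $d$ is irreducible in $S$.
\end{enumerate}
\end{lemgl}

\begin{proof}
By the Cayley--Hamilton theorem $XC=CN$, where $N$ is a companion matrix with entries
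$0$, $1$ and $\pm s_k$. Thus
$$X=CNC^{-1}.$$
This gives the equality in (i), and the independence follows because $S$ has
transcendence degree $n^2$. It also shows that any $f\in S^G$ agrees with
$f(N)\in K[\mathbf s]$ on the dense set where $d\ne0$, which proves (ii).

In the polynomial ring $K[\mathbf c,\mathbf s]$ the element $d$ is the determinant of a
matrix of distinct variables, so it is irreducible there. By (i), the units of
$S[d^{-1}]$ are therefore the $\lambda d^m$ with $\lambda\in K^\times$ and
$m\in\mathbb Z$. Every divisor of $d$ in $S$ is such a unit, and comparing degrees
gives $m=0$ or $m=1$.
\end{proof}

\noindent{\bf 3.2.}\quad
In these coordinates the matrices annihilating $v_1$ act in a very simple way.

\begin{lemgl}\label{l.lie}\
\begin{enumerate}[{\rm(i)}]
\item If $f\in S^\g$, then $d^{pl}f\in K[\mathbf c^p,\mathbf s]$ for all large $l$.
\item There exists $y\in\g$ such that $d$ does not divide $y\cdot d$ in $S$.
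\end{enumerate}
\end{lemgl}

\begin{proof}
By \eqref{e.action} we have $y\cdot X^j=X^jy-yX^j$ for all $j$. So $y\cdot C=-yC$
whenever $yv_1=0$. As the $s_k$ are invariant, it follows that
\begin{equation}\label{e.der}
e_{ik}\cdot h=-\sum_{j=2}^n c_{kj}\,\frac{\partial h}{\partial c_{ij}}
\qquad(h\in K[\mathbf c,\mathbf s],\ \ 1\le i\le n,\ \ 2\le k\le n).
\end{equation}

(i) For large $l$ the $\g$-invariant $h=d^{pl}f$ lies in $K[\mathbf c,\mathbf s]$, by
Lemma~\ref{l.chart}(i). The matrix $(c_{kj})_{k,j\ge2}$ has determinant $d\ne0$, so
\eqref{e.der} forces $\partial h/\partial c_{ij}=0$ for all $i$ and all $j\ge2$. This
means that $h\in K[\mathbf c^p,\mathbf s]$.

(ii) Suppose not. Since $\g$ preserves the grading of $S$, there is then a linear
function $\chi$ on $\g$ with $y\cdot d=\chi(y)d$ for all $y$. By \eqref{e.der} we have
$\chi(e_{22})=-1$, so $\chi\neq0$. On the other hand, $Xy-yX$ vanishes at the point
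$y$, and hence so does $y\cdot d$. Thus $\chi(y)d(y)=0$ for all $y\in\g$. This is
impossible, as $\chi$ and $d$ are nonzero polynomials.
\end{proof}

\noindent{\bf 3.3.}\quad
Next we lift the $s_k$ to $U^G$. We include the proof to make it clear that no
condition on $p$ is needed.

\begin{lemgl}\label{l.capelli}
There exist $u_1,\ldots,u_n\in U^G$ with $\gr u_k=s_k$, and $U^G=K[u_1,\ldots,u_n]$.
\end{lemgl}

\begin{proof}
We work in the tensor product of algebras $\bigwedge V\ot U[t]$, where $t$ is a
central variable fixed by $G$, and abbreviate $w\ot1$ to $w$. For
$w=\sum_i\lambda_iv_i\in V$ put $\omega(w)=\sum_iv_i\ot wv_i^\T$, where
$wv_i^\T\in\g$ is the matrix corresponding to $w\ot v_i^*\in V\ot V^*$. The linear map
$\omega$ is $G$-equivariant because $\sum_iv_i\ot v_i^*$ is invariant. We have
$$\omega(w)^2=\sum_{i<k}v_iv_k\ot[wv_i^\T,wv_k^\T]
=\sum_{i<k}v_iv_k\ot(\lambda_i\,wv_k^\T-\lambda_k\,wv_i^\T)=w\,\omega(w).$$
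Also $\omega(w)w=-w\,\omega(w)$ and $w^2=0$. So the elements
$\omega_j(w)=\omega(w)+(t+j)w$ satisfy $\omega_j(w)\,\omega_{j+1}(w)=0$. The
equivariant multilinear map
$$(w_1,\ldots,w_n)\longmapsto\omega_1(w_1)\cdots\omega_n(w_n)$$
thus vanishes when two adjacent arguments agree, and so it is alternating. It induces
a $G$-module map $\bigwedge^nV\to\bigwedge^nV\ot U[t]$. Since $\dim\bigwedge^nV=1$,
this map is $\xi\mapsto\xi\ot u(t)$ for some $u(t)\in U^G[t]$. Taking $w_j=v_j$ we find
$$u(t)=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,E_{1,\pi(1)}\cdots E_{n,\pi(n)},$$
where $E_{jj}=e_{jj}+t+j$ and $E_{ji}=e_{ji}$ for $i\ne j$. The coefficient $u_k$ of
$t^{n-k}$ in $u(t)$ therefore has symbol $s_k$.

If $0\ne a\in U^G$, then $\gr a$ is a polynomial in the $s_k$ by
Lemma~\ref{l.chart}(ii). Subtracting from $a$ the same polynomial in the $u_k$ lowers
its degree, and the last assertion follows by induction.
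\end{proof}

\section{Proof of the main theorem}

\noindent{\bf 4.1.}\quad
Let $A$ be the subalgebra of $Z$ generated by $u_1,\ldots,u_n$ and the $\eta(c_{ij})$
with $j\ge2$. The symbols $\mathbf s,\mathbf c^p$ of these $n^2$ elements are
algebraically independent. So $A$ is a polynomial algebra on these elements, and every
nonzero homogeneous element of $K[\mathbf c^p,\mathbf s]$ is the symbol of an element
of $A$. Put
$$\delta=\eta(d)=\det\big(\eta(c_{ij})\big)_{2\le i,j\le n}\in A,
\qquad\text{so that}\quad\gr\delta=d^p.$$

\begin{propgl}\label{p.loc}
The ring $Z$ is Noetherian and $Z[\delta^{-1}]=A[\delta^{-1}]$.
\end{propgl}

\begin{proof}
1. As $\eta$ is equivariant, Lemma~\ref{l.capelli} gives
$\eta(s_k)\in U^G\subseteq A$. Hence $\eta$ maps $K[\mathbf c,\mathbf s]$ into $A$,
and Lemma~\ref{l.chart}(i) yields $Z_p\subseteq A[\delta^{-1}]$.

\smallskip\noindent
2. The ring $S$ is a finite module over its Noetherian subring
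$S^p=\{f^p\,|\,f\in S\}$, and $\gr Z$ is a graded submodule by 2.2. Choose nonzero
$z_1,\ldots,z_r\in Z$ whose symbols generate this submodule. By 2.2 and induction on
the degree, every $z\in Z$ can be written as
\begin{equation}\label{e.gen}
z=\sum_{j=1}^rb_jz_j\qquad\text{with}\quad b_j\in Z_p,\quad
\deg b_j+\deg z_j\le\deg z.
\end{equation}
In particular $Z$ is a finite $Z_p$-module. So it is Noetherian and integral over
$Z_p$.

\smallskip\noindent
3. Since $\gr z_i\in S^\g$, Lemma~\ref{l.lie}(i) provides an integer $l\ge1$ and
elements $a_1,\ldots,a_r\in A$ such that $\delta^lz_i$ and $a_i$ have the same symbol.
Put $m=\deg\delta^l$. Applying \eqref{e.gen} to $\delta^lz_i-a_i$ we get
$$\delta^lz_i-\sum_{j=1}^rb_{ij}z_j=a_i\qquad\text{with}\quad b_{ij}\in Z_p,\quad
\deg b_{ij}<m+\deg z_i-\deg z_j.$$
By step~1, this is a system of linear equations for $z_1,\ldots,z_r$ with coefficients
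in the field $\Frac A$. Its determinant is the sum of $\delta^{lr}$ and of terms
$\pm\delta^{l(r-|J|)}\prod_{i\in J}b_{i,\pi(i)}$, where $J$ is a nonempty subset of
$\{1,\ldots,r\}$ and $\pi$ is a permutation of $J$. Each of these terms has degree less
than $rm=\deg\delta^{lr}$, so the determinant is nonzero. By Cramer's rule all $z_i$
lie in $\Frac A$, and hence $Z\subseteq\Frac A$.

By steps 1 and 2, every element of $Z$ is integral over $A[\delta^{-1}]$. This
localisation of a polynomial algebra is integrally closed, so
$Z\subseteq A[\delta^{-1}]$.
\end{proof}

\noindent{\bf 4.2.}\quad
When $p\nmid n$ we write $Z'$ for the centre of $U(\spl_n)$. In this case
$\g=\spl_n\oplus KI_n$, and $u_1$ differs from the element $I_n\in\g\subset U$ by a
constant. Hence $U=U(\spl_n)\ot K[u_1]$, and
\begin{equation}\label{e.sl}
Z=Z'[u_1]\ \text{ is a polynomial ring in one variable over }Z'.
\end{equation}

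\begin{thmgl}
The field $\Frac Z$ is purely transcendental over $K$. If $p\nmid n$, then so is
$\Frac Z'$.
\end{thmgl}

\begin{proof}
Proposition~\ref{p.loc} gives $\Frac Z=\Frac A$, which is the first assertion. Let
$p\nmid n$. Then $Z'\cong Z/u_1Z$ by \eqref{e.sl}, and Proposition~\ref{p.loc} gives
$$(Z/u_1Z)[\delta^{-1}]\cong(A/u_1A)[\delta^{-1}].$$
Here $A/u_1A$ is the polynomial algebra on $u_2,\ldots,u_n$ and the $\eta(c_{ij})$
with $j\ge 2$. The image of $\delta$ in it is nonzero, because $\delta$ does not
involve $u_1$. Therefore $\Frac Z'\cong\Frac(A/u_1A)$.
\end{proof}

\noindent{\bf 4.3.}\quad
For factoriality it remains to examine $\delta$ itself.

\begin{propgl}\label{p.prime}
The element $\delta$ is prime in $Z$.
\end{propgl}

\begin{proof}
As $\delta$ is central and $U$ is a domain, $Z\cap\delta U=\delta Z$. This ideal is
proper since $\deg\delta>0$.

Let $z\in Z\setminus\delta U$ and let $a$ be an element of least degree in the coset
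$z+\delta U$. We claim that $d\nmid\gr a$. Write $\gr a=d^kh$ with $d\nmid h$. Then
$k<p$, for otherwise $\gr a$ would be divisible by $\gr\delta$ and we could lower the
degree of $a$ by subtracting an element of $\delta U$. Take $y$ as in
Lemma~\ref{l.lie}(ii). Since $z$ and $\delta$ are central, $[y,a]\in\delta U$. So
$d^p$ divides $y\cdot\gr a$, by \eqref{e.symbol}. If $k>0$, then
$$y\cdot\gr a=k\,d^{k-1}(y\cdot d)\,h+d^k\,(y\cdot h),$$
and it follows that $d$ divides $k\,(y\cdot d)\,h$. But $k\ne0$ in $K$, and $d$ is a
prime of $S$, by Lemma~\ref{l.chart}(iii), which divides neither $y\cdot d$ nor $h$.
So $k=0$, as claimed.

Now let $z,z'\in Z\setminus\delta U$ and choose $a,a'$ for them as above. Then
$\gr(aa')=\gr a\,\gr a'$ is not divisible by $d$, so $aa'\notin\delta U$. As
$zz'\equiv aa'$ modulo $\delta U$, we conclude that $zz'\notin\delta U$.
\end{proof}

\noindent{\bf 4.4.}\quad
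Nagata's lemma \cite[Lemma~19.20]{E} states that a Noetherian domain is factorial if
it becomes factorial after one prime element is inverted.

\begin{thmgl}
The ring $Z$ is a unique factorisation domain. If $p\nmid n$, then so is $Z'$.
\end{thmgl}

\begin{proof}
By Proposition~\ref{p.loc} the domain $Z$ is Noetherian, and $Z[\delta^{-1}]$ is a
localisation of a polynomial algebra, hence factorial. Proposition~\ref{p.prime} and
Nagata's lemma show that $Z$ is factorial. A domain is factorial whenever the
polynomial ring over it is, so the assertion for $Z'$ follows from \eqref{e.sl}.
\end{proof}

\end{document}
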